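\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\B}{\mathcal{B}_{\delta}}
\newcommand{\C}{\mathcal{C}_{\delta}}

\begin{document}

\title{A Short Probabilistic Analysis of Arithmetic Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An arithmetic filter accepts the computed sign of a determinant unless the
computed value is too close to zero. For uniformly random points in the unit
ball or cube of dimension $\delta$, Devillers and Preparata proved that the
determinant has absolute value at most $V$ with probability $\Theta(V)$ for the
which-side predicate. For the insphere predicate they obtained $\Theta(V^{2/3})$
if $\delta=1$, $O(V^{1/2})$ if $\delta=2$, and $O(V^{1/2}\ln\frac1V)$ if
$\delta\ge3$. We give a short, self-contained proof of these results and of their
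versions for grids, with constants that are never worse. In the cube, an
induction on one step of Gaussian elimination gives the which-side bound
$\delta V$. The insphere bound $\sqrt{8\delta V}$ then follows from the fact that
the determinant is quadratic in one coordinate. A short additional argument gives
the bound $9\delta V$ for $\delta\ge2$, which has the optimal order and removes
the logarithm from a later estimate by the same authors.
\end{abstract}

\section{Introduction}

A geometric algorithm makes its decisions by testing signs of polynomials in the
input coordinates. Exact evaluation of these polynomials is slow, and rounded
evaluation can give the wrong sign. An \emph{arithmetic filter} \cite{FV} uses
rounded arithmetic first, and calls for exact arithmetic only when the result is
smaller than a bound on the rounding error. To know how often this happens, one
must know how often the polynomial is small.

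Devillers and Preparata \cite{DP1} studied this question for two predicates. For
points $p_i=(x_{i,1},\dots,x_{i,\delta})$, the \emph{which-side} and
\emph{insphere} predicates test the signs of
\[
D_\delta=\det\begin{pmatrix}p_1\\ \vdots\\ p_\delta\end{pmatrix}
\qquad\text{and}\qquad
\Delta_\delta=\det\begin{pmatrix}p_1&\|p_1\|^2\\ \vdots&\vdots\\
p_{\delta+1}&\|p_{\delta+1}\|^2\end{pmatrix}.
\]
The points are independent and uniform in the unit ball $\B$, in the cube
$\C=[-1,1]^\delta$, or on a regular grid in $\C$. The main theorem of \cite{DP1}
gives the estimates quoted in our abstract, with explicit constants. Its proof
bounds a nested integral over the ball and transfers the result to the cube. For
the insphere test it goes on to estimate the densities of a circumradius and of a
distance, and to integrate them over four plane regions.

The simplest treatment of the insphere test known to us is a second paper by the
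same authors \cite{DP2}. It proves the bound $O(V\ln\frac1V)$ for $\delta\ge2$,
and reports simulations that suggest linear behavior. It still relies on the
which-side analysis of \cite{DP1}, strengthened to a bound on the density of
$D_\delta$. To this it adds an estimate for the part of a spherical shell inside
the cube, and a lemma on products of dependent random variables.

We prove the theorem of \cite{DP1} without any of these tools. The method is to
write the determinant as a product, and to take the expected reciprocal of all
factors but one. It rests on two observations.
\begin{enumerate}
\item In the cube, a step of Gaussian elimination only shifts the remaining
entries, which therefore stay independent and uniform. If the pivot is the
largest of $m$ entries, its reciprocal has mean at most $m/(m-1)$. These factors
telescope.
\item As a function of one coordinate of the last point, $\Delta_\delta$ is a
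quadratic with leading coefficient $D_\delta$. No geometry of spheres is needed
to bound the set where a quadratic is small.
\end{enumerate}

Several ingredients have earlier sources. The factorization of a random volume in
the ball into independent heights is classical \cite{Mi,Ma}. The area computed in
Section~\ref{one} is known from the theory of binary cubic forms \cite{Be}.
Isolating the factor $D_\delta$ in $\Delta_\delta$, the annulus estimate of
Section~\ref{linear}, and rounding to the grid all come from \cite{DP1,DP2}.
Estimating a polynomial one variable at a time is a standard device; see
\cite{MOS} for geometric predicates and \cite{FG} for determinants. Negative
moments of determinants are also standard in random matrix theory; see for
instance \cite{FPZ}, and \cite{HSW} for bounds that are uniform over shifts. Our
proofs use no result from these papers.

Section~\ref{ball} treats the which-side predicate in the ball, and
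Section~\ref{cube} treats it in the cube and on the grid.
Sections~\ref{one}--\ref{gridsphere} treat the insphere predicate and complete
the proof of the theorem. Section~\ref{linear}, which is not needed for that
proof, establishes the linear behavior observed in \cite{DP2}.
Section~\ref{filters} returns to filters, and Section~\ref{summary} collects the
results and compares the constants. Throughout, $V>0$, and $v_j$ is the volume of
the $j$-dimensional unit ball, with $v_0=1$.

\section{The which-side test in the unit ball}\label{ball}

For $m=\delta,\dots,1$, let $h_m$ be the distance from $p_{\delta-m+1}$ to the
linear span of the preceding points. Then $|D_\delta|=h_1\cdots h_\delta$. The
span has codimension $m$ almost surely. By rotational symmetry, whatever the
preceding points are, $h_m$ is distributed as $\|(x_1,\dots,x_m)\|$ for $x$
uniform in $\B$. In particular the $h_m$ are independent.

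The density of $h_1$ is nonincreasing and equals $\kappa=2v_{\delta-1}/v_\delta$
at $0$. So $\Prob(h_1\le t)/t$ increases to $\kappa$ as $t\downarrow0$. Taking
$t=V/(h_2\cdots h_\delta)$ and averaging, we find by monotone convergence that
$\Prob(|D_\delta|\le V)/V$ increases to $\kappa\prod_{m=2}^\delta\E[1/h_m]$ as
$V\downarrow0$.

For $m\ge2$, let $J$ be the integral of $r^{m-2}$ over the set of
$(r,y)\in[0,1]\times\mathbb R^{\delta-m}$ with $r^2+\|y\|^2\le1$. Polar
coordinates in the first $m$ variables of $\B$, and in the first $m-1$ variables
of $\mathcal B_{\delta-1}$, give
\[
v_\delta\,\E[1/h_m]=m\,v_m\,J,\qquad v_{\delta-1}=(m-1)\,v_{m-1}\,J .
\]
Hence
$\E[1/h_m]=\frac{m\,v_m}{(m-1)\,v_{m-1}}\cdot\frac{v_{\delta-1}}{v_\delta}$. The
product telescopes, and since $v_1=2$ we obtain
\begin{equation}\label{eball}
\Prob(|D_\delta|\le V)\le\sigma_\delta V,\qquad
\sigma_\delta=\delta\,\frac{v_{\delta-1}^{\,\delta}}{v_\delta^{\,\delta-1}} .
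\end{equation}
The ratio of the two sides of the inequality tends to $1$ as $V\to0$.

\section{The which-side test in the cube}\label{cube}

\subsection{Continuous cube}\label{cont}

We shall use the following fact several times. Let $Z\ge0$ be a random variable,
and let $m>1$ and $c>0$. If $\Prob(Z\le t)\le(ct)^m$ for all $t>0$, then
\begin{equation}\label{moment}
\E[1/Z]=\int_0^\infty\Prob(Z<1/s)\,ds
\le c+\int_c^\infty(c/s)^m\,ds=\frac{m}{m-1}\,c .
\end{equation}

Let $A$ be a $(\delta-1)\times\delta$ matrix with independent entries, each
uniform on some interval of length $2$. The intervals may differ from entry to
entry. Let $H(A)$ be the largest absolute value of a minor of order $\delta-1$,
with $H(A)=1$ if $\delta=1$. We claim that
\begin{equation}\label{pivot}
\E[1/H(A)]\le\delta .
\end{equation}

We use induction on $\delta$, the case $\delta=1$ being trivial. Let $h=|a_{1j}|$
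be the largest absolute value in the first row. Then
$\Prob(h\le t)\le t^\delta$, so $\E[1/h]\le\delta/(\delta-1)$ by (\ref{moment}).
Clear column $j$ by subtracting multiples of the first row from the other rows,
and let
\[
A'=\bigl(a_{ik}-a_{ij}a_{1k}/a_{1j}\bigr)_{i\ne1,\;k\ne j}
\]
be the remaining block. The minors of order $\delta-1$ of $A$ that use column $j$
are $\pm h$ times the minors of order $\delta-2$ of $A'$. So $H(A)\ge h\,H(A')$.
Now condition on the first row, which determines $j$, and then on column $j$. The
entries of $A'$ are independent and uniform on intervals of length $2$, so the
induction hypothesis applies to $A'$. Thus
$\E[1/H(A)]\le(\delta-1)\,\E[1/h]\le\delta$, which proves (\ref{pivot}).

Let the points be uniform in $\C$, and let $A$ have rows
$p_1,\dots,p_{\delta-1}$. Given $A$, the determinant $D_\delta$ is a linear form
in $p_\delta$, and one coordinate has coefficient $\pm H(A)$. When the other
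coordinates are fixed, the condition $|D_\delta|\le V$ confines this one to an
interval of length $2V/H(A)$. Therefore
\begin{equation}\label{ecube}
\Prob(|D_\delta|\le V)\le V\,\E[1/H(A)]\le\delta V .
\end{equation}

Since $\B\subset\C$, every event $\mathcal E$ that depends on $n$ points
satisfies
\begin{equation}\label{compare}
\Prob_{\C}(\mathcal E)\ge(v_\delta/2^\delta)^n\,\Prob_{\B}(\mathcal E).
\end{equation}
As (\ref{eball}) is asymptotically exact, the probability in (\ref{ecube}) is
$\Theta(V)$.

\subsection{Discrete cube}\label{grid}

Divide $\C$ into congruent cubical cells of side $\eta$. The \emph{$\eta$-grid}
consists of their centers. Rounding a uniform point of $\C$ to the center of its
cell produces a uniform grid point, and moves each coordinate by at most
$\eta/2$.

Round the rows of $D_\delta$ one at a time. Every row has norm at most
$\sqrt\delta$ and moves by at most $\sqrt\delta\,\eta/2$. By linearity in that
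row and Hadamard's inequality, each of the $\delta$ steps changes the determinant
by at most $\delta^{\delta/2}\eta/2$. So (\ref{ecube}) gives, on the grid,
\begin{equation}\label{egrid}
\Prob(|D_\delta|\le V)\le\delta\,(V+\alpha_\delta\eta),\qquad
\alpha_\delta=\tfrac12\,\delta^{1+\delta/2}.
\end{equation}

\section{The insphere predicate}

In this section the points are uniform in $\C$, unless we say otherwise. By
(\ref{compare}), the upper bounds for $\C$ also hold in $\B$, up to a factor that
depends only on $\delta$.

\subsection{Dimension one}\label{one}

Here $\Delta_1=xy(y-x)$, with $(x,y)$ uniform in $[-1,1]^2$. Let $R$ be the
region $|xy(y-x)|\le1$ of the whole plane. The substitution $y=sx$ gives
\[
\mathrm{area}(R)=\int_{\mathbb R}\int_{|x|^3\le1/|s(1-s)|}|x|\,dx\,ds
=\int_{\mathbb R}\frac{ds}{|s(1-s)|^{2/3}}=3B(\tfrac13,\tfrac13),
\]
where $B$ is Euler's beta function. For the last equality, the substitutions
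$s\mapsto1-s$ and $s\mapsto1/s$ show that $(-\infty,0)$, $(1,\infty)$ and $(0,1)$
contribute equally. By homogeneity,
\[
\Prob(|\Delta_1|\le V)=\tfrac14\,V^{2/3}\,
\mathrm{area}\bigl(R\cap[-V^{-1/3},V^{-1/3}]^2\bigr).
\]
Since $B(\frac13,\frac13)=5.2999\ldots$, we obtain
\begin{equation}\label{eone}
\Prob(|\Delta_1|\le V)\le\tfrac34B(\tfrac13,\tfrac13)\,V^{2/3}<4\,V^{2/3}.
\end{equation}
The squares exhaust the plane as $V\to0$, so the first inequality is
asymptotically exact.

\subsection{Higher dimensions}\label{high}

If $f$ is a quadratic polynomial in one variable with leading coefficient
$a\ne0$, then
\begin{equation}\label{quad}
\mathrm{length}\{x:|f(x)|\le t\}\le2\sqrt{2t/|a|}.
\end{equation}
Indeed, completing the square confines some $(x-x_0)^2$ to an interval of length
$2t/|a|$, and $\sqrt w-\sqrt u\le\sqrt{w-u}$ for $0\le u\le w$.

Expansion along the last row shows that $\Delta_\delta$ equals
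$D_\delta\|p_{\delta+1}\|^2$ plus a linear form in $p_{\delta+1}$. Fix all
coordinates except $x_{\delta+1,1}$. By (\ref{quad}), the conditional probability
that $|\Delta_\delta|\le V$ is at most $\sqrt{2V}/Z$, where
$Z=|D_\delta|^{1/2}$. By (\ref{ecube}) we have $\Prob(Z\le t)\le\delta t^2$, so
$\E[1/Z]\le2\sqrt\delta$ by (\ref{moment}). Therefore
\begin{equation}\label{ehigh}
\Prob(|\Delta_\delta|\le V)\le\sqrt{8\delta V}.
\end{equation}

\subsection{Points on a grid}\label{gridsphere}

We round as in Section~\ref{grid}. A row $(p,\|p\|^2)$ has norm at most
$L=\sqrt{\delta+\delta^2}$. Its last entry moves by at most $\delta\eta$, so the
row moves by at most $L\eta$. Hence $\Delta_\delta$ changes by at most
$\gamma_\delta\eta$, where
\[
\gamma_\delta=(\delta+1)(\delta+\delta^2)^{(\delta+1)/2}.
\]
Every upper bound on $\Prob(|\Delta_\delta|\le V)$ in $\C$ thus holds on the
$\eta$-grid with $V+\gamma_\delta\eta$ in place of $V$. This completes the proof
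of the theorem of \cite{DP1}.

\subsection{The exact order for $\delta\ge2$}\label{linear}

We now use (\ref{pivot}) directly to show that, for $\delta\ge2$,
\begin{equation}\label{elinear}
\Prob(|\Delta_\delta|\le V)\le9\,\delta V .
\end{equation}

Condition on the matrix $A$ with rows $p_1,\dots,p_{\delta-1}$, and write
$H=H(A)$, $p=p_\delta$ and $q=p_{\delta+1}$. Renumber the coordinates so that the
minor on columns $2,\dots,\delta$ equals $\pm H$, which is nonzero almost surely.
There are then linear forms $\lambda$ and $\mu$ such that
\[
\ell(x)=x_1+\lambda(x_2,\dots,x_\delta),\qquad
Q(x)=\|x\|^2+\mu(x_2,\dots,x_\delta)
\]
both vanish at $p_1,\dots,p_{\delta-1}$. Column operations replace the first and
last columns of $\Delta_\delta$ by the values of $\ell$ and $Q$. Hence
\[
|\Delta_\delta|=H\,|G(q)|,\qquad\text{where } G=aQ-b\ell,\quad a=\ell(p),\quad
b=Q(p).
\]

\paragraph{The last point.} Fix $p$, and let $\rho=\Prob(|G(q)|\le t)$. If
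$a\ne0$ and $x_3,\dots,x_\delta$ are fixed, the set $|G|\le t$ is an annulus, a
disk or empty, and has area at most $2\pi t/|a|$. Also,
$|\partial G/\partial x_1|=|2ax_1-b|\ge|b|-2|a|$ on the cube. These two facts give
\[
2|a|\,\rho\le\pi t,\qquad(|b|-2|a|)\,\rho\le t ,
\]
each inequality being trivial when the coefficient of $\rho$ is not positive.
Their sum is $|b|\,\rho\le(\pi+1)t$. Thus
\[
\rho\le\frac tM,\qquad M=\max\Bigl(\frac{2|a|}{\pi},\ \frac{|b|}{\pi+1}\Bigr).
\]

\paragraph{The next to last point.} Fix the coordinates $x_3,\dots,x_\delta$ of
$p$. The shear $(x_1,x_2)\mapsto(a,x_2)$ preserves area. For fixed $a$, the
coordinate $x_1$ is an affine function of $x_2$, so $b$ is a quadratic in $x_2$
with leading coefficient at least $1$. By (\ref{quad}),
\[
\Prob(|a|\le r,\ |b|\le s)\le\tfrac14\cdot2r\cdot2\sqrt{2s}=r\sqrt{2s}.
\]
Taking $r=\pi\tau/2$ and $s=(\pi+1)\tau$ gives $\Prob(M\le\tau)\le(3\tau)^{3/2}$,
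because $\pi^2(\pi+1)/2<27$. So $\E[1/M\mid A]\le9$ by (\ref{moment}). With
$t=V/H$ we conclude that
\[
\Prob(|\Delta_\delta|\le V)\le V\,\E\Bigl[\frac1{HM}\Bigr]
\le9V\,\E[1/H]\le9\,\delta V .
\]

\paragraph{The order is optimal.} Let $e_1,\dots,e_\delta$ be the standard basis.
For $p_i=e_i/2$ ($i\le\delta$) and $p_{\delta+1}=x$, we have
$\Delta_\delta=2^{-\delta}(\|x\|^2-\frac12\sum_jx_j)$. At $x=(e_1+e_2)/2$ this
vanishes, and its derivative in $x_1$ does not. So $\Delta_\delta$ can serve as
one of the local coordinates near this configuration, whose points are all
interior to $\B$. For small $V$, the set $|\Delta_\delta|\le V$ therefore has
probability at least a constant times $V$, both in the ball and in the cube.

\section{Consequences for arithmetic filters}\label{filters}

Suppose that an evaluator makes an absolute error of at most $\varepsilon$, and
that the filter rejects computed values of magnitude at most $\varepsilon$. The
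filter can then fail only when the exact value has magnitude at most
$2\varepsilon$. On the $\eta$-grid, its probability of failure is at most
\[
\delta\,(2\varepsilon+\alpha_\delta\eta)\quad\text{(which-side)},\qquad
9\delta\,(2\varepsilon+\gamma_\delta\eta)\quad\text{(insphere, $\delta\ge2$)}.
\]
Finding $\varepsilon$ is a separate matter of rounding error analysis, which we
do not revisit. As an illustration, take the value
$\varepsilon=3672\cdot2^{-53}$ given in \cite{DP1} for the which-side test with
$\delta=6$ in double precision, and $\eta=2^{-52}$. The probability of failure is
then below $6\cdot10^{-12}$. The estimate in \cite{DP1} is $8.7\cdot10^{-6}$.

\section{Summary and comparison of constants}\label{summary}

We have proved the following bounds for all $V>0$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
event & domain & upper bound & bound in \cite{DP1}\\ \hline
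$|D_\delta|\le V$ & $\B$ & $\sigma_\delta V$ & $\sigma_\delta V$\\
$|D_\delta|\le V$ & $\C$ & $\delta V$ & $\psi_\delta V$\\
$|D_\delta|\le V$ & $\eta$-grid & $\delta(V+\alpha_\delta\eta)$ &
 $\psi_\delta(V+\alpha_\delta\eta)$\\
$|\Delta_1|\le V$ & $\mathcal C_1$ & $4V^{2/3}$ & $5.36\,V^{2/3}$\\
$|\Delta_2|\le V$ & $\mathcal C_2$ & $4\sqrt V$ and $18V$ & $\pi\sqrt{2V}$\\
$|\Delta_\delta|\le V$, $\delta\ge3$ & $\C$ & $\sqrt{8\delta V}$ and $9\delta V$
 & $\phi_\delta\sqrt V\ln\frac1V+\chi_\delta\sqrt V$\\
$|\Delta_\delta|\le V$ & $\eta$-grid & replace $V$ by $V+\gamma_\delta\eta$ &
 replace $V$ by $V+\beta_\delta\sqrt\eta$\\ \hline
\end{tabular}
\end{center}
In the ball and in the cube, the probability has exact order $V$ as $V\to0$,
except for $\Delta_1$, where it has exact order $V^{2/3}$.

The last column follows from the third in every dimension, without the use of
Section~\ref{linear}. Three comparisons need a word of explanation.
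\begin{itemize}
\item The constant $\psi_\delta$ of \cite{DP1} can be written as
\[
\psi_\delta=\delta\cdot\frac{v_\delta\,\delta^{\delta/2}}{2^\delta}\cdot
\left(\frac{v_{\delta-1}\,\delta^{(\delta-1)/2}}{2^{\delta-1}\sqrt\delta}
\right)^{\delta}.
\]
The cube has volume $2^\delta$, and its projection along a main diagonal has
volume $2^{\delta-1}\sqrt\delta$. Each lies in a ball of radius $\sqrt\delta$, so
both fractions are at least $1$, and $\psi_\delta\ge\delta$.

\item For $\delta\ge3$ the insphere bound of \cite{DP1} has the form
$\sqrt{\psi_\delta TV}\,\bigl(1+\ln\frac{\psi_\delta}{TV}\bigr)$, with a constant
$T\ge8\delta^2$. It is meant for small $V$: it already exceeds $1$ at
$V=\psi_\delta/T$, and is negative for large $V$. For all $V\le\psi_\delta/T$ it
is at least $\sqrt{8\delta V}$.

\item The constant $\beta_\delta$ of \cite{DP1} equals
$\gamma_\delta/\sqrt{2\delta+2}$. So $\gamma_\delta\eta\le\beta_\delta\sqrt\eta$
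when $\eta\le1/(2\delta+2)$. For coarser grids $\beta_\delta\sqrt\eta\ge1$, and
our bounds hold trivially with $V+\beta_\delta\sqrt\eta$ in place of $V$.
\end{itemize}

For small $\delta$, the constants of \cite{DP1} and their replacements are
approximately as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
& \multicolumn{2}{c|}{which-side} & \multicolumn{2}{c|}{insphere}\\ \hline
dimension & $\psi_\delta$ & $\delta$ & $\phi_\delta$ & $\sqrt{8\delta}$\\ \hline
3 & 21 & 3 & 70 & 4.9\\
4 & 380 & 4 & 408 & 5.7\\
5 & 23000 & 5 & 3970 & 6.3\\
6 & $4.5\cdot10^6$ & 6 & 68500 & 6.9\\ \hline
\end{tabular}
\end{center}

For $\delta\ge2$, the dependence among the entries of the insphere determinant
thus has no effect on the order of the probability that it is small. In our
bounds for the cube it costs only a factor of $9$.

\end{document}
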